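\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\Rot}{\mathbf{R}}
\newcommand{\n}{\mathbf{n}}
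\newcommand{\e}{\mathbf{e}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Sz}{\mathscr{S}_0}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\II}{\mathscr{I}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\rb}{\bar\rho}
\newcommand{\res}{\,\llcorner\,}

\title{Curved line defects in three-dimensional nematics and ferronematics:\\
singular structures of codimension one and two for non-minimising critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical points of the three-dimensional Landau-de Gennes functional, and of the corresponding model for ferronematics, whose energy grows like $\abs{\log\eps}$. For Landau-de Gennes minimisers, and for arbitrary critical points of the complex Ginzburg-Landau functional, the limiting line defects are known to have zero curvature. We show that this fails for Landau-de Gennes critical points. For all values of the material constants and every small $\eps$, we construct a solution in the unit ball, with homogeneous Neumann conditions and bounded potential energy, whose disclination line converges to a circle. The energy concentrates on the circle and, at the same order, on a flat annulus attached to it. We also construct entire solutions with a disclination loop, for every large winding number $k$, and show that the radius of the loop is of order $k e^{8k/\pi}$. Finally, we prove an inequality for arbitrary critical points, attained by these examples, which shows that a defect line can only bend if it is accompanied by at least the energy of a wall.
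\end{abstract}

A central feature of Ginzburg-Landau theory is that the shape of the singular set does not depend on energy minimality. In the plane, minimising and non-minimising solutions alike concentrate on finitely many points~\cite{BBH}. In higher dimension, if a sequence of solutions to the complex Ginzburg-Landau equation has energy of order $\abs{\log\eps}$, then the normalised energy converges to the sum of a smooth density and the weight of a \emph{stationary} rectifiable varifold of codimension two~\cite{LR,BBO,BOS}. In three dimensions, vortex lines are therefore straight.

Canevari, Dipasquale and Stroffolini~\cite{CDS1} extended the planar theory to ferronematics, that is, nematic liquid crystals with suspended magnetic particles. They consider arbitrary critical points with bounded potential energy. They show that the leading part of the energy concentrates in codimension two, and that the nematic order parameter $\Q$ is compact in $W^{1,p}$ for $p<2$. Structures of codimension one are carried by the magnetisation and appear at a lower order of energy; they are analysed in~\cite{CDS2,DT}, building on Bethuel's work~\cite{Bethuel}.

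In these papers $\Q$ is a $2\times2$ matrix, so the set of preferred nematic states is a circle. In a bulk sample $\Q$ is a $3\times3$ matrix, the preferred states form a real projective plane, and the defects of codimension two are \emph{disclination lines}. For \emph{minimisers} of the Landau-de Gennes functional with logarithmic energy, Canevari~\cite{Canevari} proved that the energy concentrates, locally, on finitely many straight segments; see~\cite{CFW} for related results in higher dimension. A three-dimensional counterpart of~\cite{BBO} and of~\cite[Theorem~A]{CDS1} would extend this description to non-minimising critical points. To the best of our knowledge, it was not known whether such an extension holds.

We show that it does not. Disclination lines of critical points can be curved, and the leading part of the energy can concentrate on a surface. This happens with no boundary datum, colloid or external field, and already for a pure nematic.

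\subsection*{Assumptions and setting of the problem}

Let $\Sz$ be the space of real, symmetric, traceless $3\times3$ matrices, with the Frobenius norm. The bulk potential is
\[
 f(\Q):=\kappa-\frac{a_2}{2}\tr\Q^2-\frac{a_3}{3}\tr\Q^3+\frac{a_4}{4}(\tr\Q^2)^2 ,
\]
where $a_2,a_3,a_4$ are arbitrary positive constants and $\kappa$ is such that $\min f=0$. After multiplying $\Q$ by a constant, we may assume that the zero set of $f$ is
\[
 \NN:=\left\{\n\otimes\n-\tfrac13\I \colon \abs{\n}=1\right\}\simeq\R\mathrm{P}^2 .
\]
For $\Omega\subseteq\R^3$, the Landau-de Gennes functional is
\[
 \E_\eps(\Q):=\int_\Omega\left\{\frac12\abs{\nabla\Q}^2+\frac1{\eps^2}f(\Q)\right\}\d x .
\]
We also consider the three-dimensional version of the ferronematic energy of~\cite{CDS1}. For a magnetisation $\M\colon\Omega\to\R^3$ and a coupling constant $\beta>0$, it reads
\begin{gather*}
 \F_\eps(\Q,\M):=\int_\Omega\left\{\frac12\abs{\nabla\Q}^2+\frac\eps2\abs{\nabla\M}^2+\frac1{\eps^2}f_\eps(\Q,\M)\right\}\d x,\\
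 f_\eps(\Q,\M):=f(\Q)+\frac\eps4(1-\abs{\M}^2)^2-\eps\beta\,\Q\M\cdot\M+\kappa_\eps ,
\end{gather*}
with $\kappa_\eps$ such that $\min f_\eps=0$. For either functional, $\mu_\eps$ denotes the energy density divided by $\abs{\log\eps}$. For $\F_\eps$ we also set $\nu_\eps:=\frac\eps2\abs{\nabla\M_\eps}^2+\eps^{-2}f_\eps(\Q_\eps,\M_\eps)$.

A matrix close to $\NN$ has a simple largest eigenvalue. We say that a map with values close to $\NN$ is \emph{non-orientable} along a loop if the corresponding unit eigenvector cannot be chosen continuously along that loop.

\subsubsection*{Curved defect lines: Theorem~\ref{thm:A}}

\begin{mainthm}\label{thm:A}
Let $\Omega$ be the unit ball of $\R^3$. For every small enough $\eps$, the functional $\E_\eps$ has a smooth critical point $\Q_\eps$ with $\partial_\nu\Q_\eps=0$ on $\partial\Omega$ and
\begin{equation}\label{bounds}
 \norm{\Q_\eps}_{L^\infty(\Omega)}+\frac1{\eps^2}\int_\Omega f(\Q_\eps)\le C,
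 \qquad \E_\eps(\Q_\eps)=(\pi^2+\mathrm{o}(1))\abs{\log\eps}.
\end{equation}
Every sequence $\eps\to0$ has a subsequence with the following properties. For some $r_\star\in(0,1/2]$, let $D$, $\Gamma$, $\Sigma$ be the subsets of the plane $\{x_3=0\}$ given by
\[
 D:=\{\abs x<r_\star\},\qquad \Gamma:=\{\abs x=r_\star\},\qquad \Sigma:=\{r_\star<\abs x<1\}.
\]
\begin{enumerate}[(i)]
\item\label{A1} The measures $\mu_\eps$ converge weakly* to
\[
 \mu_\star=\frac\pi2\,\H^1\res\Gamma+\frac{\pi}{2\abs x}\,\H^2\res\Sigma .
\]
\item\label{A2} $\dist(\Q_\eps,\NN)\to0$ locally uniformly in $\Omega\setminus\Gamma$. Given a loop in $\Omega\setminus\Gamma$ that has odd linking number with $\Gamma$, the map $\Q_\eps$ is non-orientable along it for $\eps$ small enough.
\item\label{A3} $\Q_\eps$ converges in $L^2(\Omega)$ to the constant $\e_3\otimes\e_3-\frac13\I$, while $\norm{\nabla\Q_\eps}_{L^p(\Omega)}\to+\infty$ for every $p>1$.
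\end{enumerate}
For every $\beta>0$, the same statements hold for a family of critical points $(\Q_\eps,\M_\eps)$ of $\F_\eps$, with Neumann conditions on both components and with $\F_\eps$, $f_\eps$ in place of $\E_\eps$, $f$. In this case the densities $\nu_\eps$ are bounded in $L^1(\Omega)$, and each of their weak* limits satisfies $\nu_\star\ge c\,\H^2\res D$ with $c>0$.
\end{mainthm}

The second term in~\eqref{bounds} is the potential energy whose boundedness is the standing assumption of~\cite{CDS1}. Thus, that assumption does not rescue the theory in three dimensions: straightness of the defect lines, concentration in codimension two and compactness in $W^{1,p}$, $p>1$, all fail. In the ferronematic case the loop $\Gamma$ bounds two different walls, a magnetic one on $D$ and a nematic one on $\Sigma$.

\begin{remark}
Critical points are stationary solutions of the gradient flow. Hence, a logarithmic energy bound does not force disclination lines to move by curvature, in contrast with Ginzburg-Landau vortex lines~\cite{BOS}. Moreover, $\mu_\star$ has zero one-dimensional density at the points of $\Sigma$, although the energy diverges in any neighbourhood of them. So the clearing-out statement ``small normalised energy implies locally bounded energy'', valid for minimisers~\cite{Canevari}, is false for critical points.
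\end{remark}

\subsubsection*{Entire solutions: Theorem~\ref{thm:B}}

Let $\Rot_\theta=\exp(\theta\J)$ be the rotation of angle $\theta$ about the vertical axis, and let $\S:=\operatorname{diag}(1,1,-1)$. Given an integer $k\geq1$, we say that $(\Q,\M)$ is \emph{$k$-symmetric} if
\begin{equation}\label{symm}
\begin{aligned}
 \Q(\Rot_\theta x)&=\Rot_{k\theta}\Q(x)\Rot_{k\theta}^{\mathsf T}, &\qquad \Q(\S x)&=\S\Q(x)\S,\\
 \M(\Rot_\theta x)&=\Rot_{k\theta}\M(x), & \M(\S x)&=\S\M(x)
\end{aligned}
\end{equation}
for all $x$ and $\theta$. For a single field $\Q$, only the first line is required.

\begin{mainthm}\label{thm:B}
There are constants $k_0$ and $C$, depending only on $f$, with the following property. For every $k\ge k_0$ there exist a bounded, smooth, $k$-symmetric solution $\Q_k\colon\R^3\to\Sz$ of $\Delta\Q=\nabla f(\Q)$ and a number $\rho_k$ such that
\begin{gather*}
 C^{-1}k\,e^{8k/\pi}\le\rho_k\le C\,k\,e^{8k/\pi},\qquad \int_{\R^3}f(\Q_k)\le C\rho_k,\\
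 \lim_{t\to+\infty}\frac1t\int_{B_t}\left\{\frac12\abs{\nabla\Q_k}^2+f(\Q_k)\right\}=8\pi k .
\end{gather*}
The solution $\Q_k$ contains a disclination loop of radius $(1+\mathrm o(1))\rho_k$. More precisely, the maps $x\mapsto\Q_k(\rho_kx)$ are critical for $\E_\eps$ with $\eps=1/\rho_k$, and as $k\to+\infty$ they satisfy~\ref{A1} and~\ref{A2} of Theorem~\ref{thm:A} with $\Omega=\R^3$, $r_\star=1$ and $\Sigma=\{x_3=0,\ \abs x>1\}$.
\end{mainthm}

For $k=1$, the opening of a point defect into a small ring was predicted in~\cite{MN,PT}, and ring solutions have been obtained rigorously in particular regimes of the material constants~\cite{DMP,TY}. Theorem~\ref{thm:B} needs no restriction on these constants, but it does not cover small values of $k$.

\subsubsection*{Walls are necessary: Theorem~\ref{thm:C}}

The last result concerns arbitrary critical points, with no symmetry or boundary condition.

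\begin{mainthm}\label{thm:C}
Consider a sequence of smooth critical points of $\E_\eps$ or $\F_\eps$ in an open set $\Omega\subseteq\R^3$, such that $\mu_\eps\rightharpoonup\mu_\star$ weakly* as Radon measures. Let $\Gamma$ be a smooth, properly embedded curve in $\Omega$, with curvature vector $\mathbf H$. Then, for every non-negative $\psi\in C^1_c(\Omega)$,
\begin{equation}\label{curv}
 \int_\Gamma\psi\abs{\mathbf H}\,\d\mu_\star\le\liminf_{r\to0}\frac1r\int_{\{0<\dist(\cdot,\Gamma)<r\}}\psi\,\d\mu_\star .
\end{equation}
\end{mainthm}

For the measure in Theorem~\ref{thm:A}, equality holds in~\eqref{curv}. Near $\Gamma$, the wall $\Sigma$ thus carries the least energy that can keep the line bent.

\begin{remark}
We do not know whether the solutions constructed here are stable under perturbations that break the symmetry~\eqref{symm}. By~\cite{Canevari}, the Landau-de Gennes solutions do not minimise the energy near $\Gamma$ for their own boundary values. We also do not determine the number $r_\star$, nor the full measure $\nu_\star$.
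\end{remark}

\subsection*{Structure of the proof}

We rescale the unit ball to $B_R$, with $R=1/\eps$, and work with $k$-symmetric maps for large $k$. The homogeneous harmonic map of degree $k$ of Brezis, Coron and Lieb~\cite{BCL} has energy $8\pi kR$, and this energy lies within an angle of order $1/k$ from the equatorial plane. If the point singularity is opened into a disclination loop of radius $r$, the part of this wall inside the loop disappears, and the energy becomes
\begin{equation}\label{heur}
 8\pi k(R-r)+\pi^2r\log\frac rk+\mathrm O(r).
\end{equation}
The minimum is attained for $r$ of order $ke^{8k/\pi}$. The loop is therefore macroscopic when $k\approx\frac\pi8\abs{\log\eps}$.

A balance of this kind, for $k=1$, underlies the physical argument of~\cite{MN}. A competition between line and surface energies was derived by Alouges, Chambolle and Stantejsky~\cite{ACS} for minimisers in a strong external field. Here there is no field, and its role is taken by the fast rotation in~\eqref{symm}.

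The first two terms in~\eqref{heur} compensate each other to leading order, so $\Gamma$-convergence at order $\abs{\log\eps}$ cannot locate the loop. The main task is a lower bound that matches~\eqref{heur} up to $\mathrm O(r)$, uniformly in $R$. We obtain it by combining a calibration along meridians with a one-dimensional version of the ball growth method of Jerrard~\cite{Jerrard} and Sandier~\cite{Sandier}. The growth is stopped at the width of the wall, so that the energies of the line and of the wall can be added. The proof of Theorem~\ref{thm:C} uses the stress-energy tensor, in the spirit of~\cite{AS}.

\subsection*{Plan of the paper}

Section~\ref{sec:prelim} collects preliminary facts. The upper and lower bounds are proved in Section~\ref{sec:energy}. In Section~\ref{sec:compact} we construct the solutions and study their limit, and Section~\ref{sec:proofs} contains the proofs of the main theorems.

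\begin{notation}
$B_t(x)$ is the open ball of radius $t$ and centre $x$, and $B_t:=B_t(0)$. The letters $c$, $C$ denote positive constants that depend only on $f$ and $\beta$ and may change from line to line. In particular, they do not depend on $k$ or $R$. Subsequences are not relabelled.
\end{notation}

\tableofcontents
\numberwithin{equation}{section}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{The space of $\Q$-tensors}

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\P\in\Sz$, and let $\phi:=\lambda_1-\lambda_2$. If $\phi>0$, let $\n$ be a unit eigenvector for $\lambda_1$ and set
\[
 \Theta:=\arccos\abs{n_3}\in[0,\pi/2],\qquad U:=\phi\,e^{2i\Theta}.
\]
If $\phi=0$, we set $U:=0$ and interpret terms containing a factor $\phi^2$ as zero. The function $U$ is continuous on $\Sz$. If $\S\P\S=\P$, then $\e_3$ is an eigenvector of $\P$ and $U$ is real. In this case $U>0$ means that $\n=\pm\e_3$, and $U<0$ means that $\n\perp\e_3$.

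\begin{lemma}\label{lem:gap}
Along any Lipschitz path $\tau\mapsto\P(\tau)$ in $\Sz$ we have, almost everywhere,
\begin{equation}\label{gap1}
 \frac12\abs{\P'}^2\ge\frac14\phi'^2+\phi^2\Theta'^2=\frac14\abs{U'}^2 .
\end{equation}
Moreover, for every $\P\in\Sz$,
\begin{equation}\label{gap2}
 \frac12\abs{[\J,\P]}^2\ge\phi^2\sin^2\Theta,\qquad \abs{1-\phi}\le\sqrt2\dist(\P,\NN).
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues are Lipschitz functions of $\tau$. We have $\lambda_1=\max\mathbf v\cdot\P\mathbf v$ and $\lambda_3=\min\mathbf v\cdot\P\mathbf v$ over unit vectors $\mathbf v$, and the trace vanishes. Therefore, at a point of differentiability, the diagonal entries of $\P'$ in an eigenbasis of $\P$ are $\lambda_1',\lambda_2',\lambda_3'$. Where $\phi>0$, differentiating $\P\n=\lambda_1\n$ gives $\P'\n=\lambda_1'\n+(\lambda_1-\P)\n'$, and the last term has norm at least $\phi\abs{\n'}$. Hence
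\[
 \abs{\P'}^2\ge\lambda_1'^2+\lambda_2'^2+2\phi^2\abs{\n'}^2\ge\tfrac12\phi'^2+2\phi^2\abs{\n'}^2 .
\]
Since $\abs{\Theta'}\le\abs{\n'}$, this proves~\eqref{gap1}. For the path $\Rot_\tau\P\Rot_\tau^{\mathsf T}$ we have $\abs{\n'}=\sin\Theta$, which gives the first inequality in~\eqref{gap2}. The second one holds because $\phi$ is $\sqrt2$-Lipschitz and equals $1$ on $\NN$.
\end{proof}

We will repeatedly use the one-dimensional Sobolev inequality
\begin{equation}\label{sob}
 \int_0^l\left\{\phi'^2+\omega^2(1-\phi)^2\right\}\ge c\,\omega\norm{1-\phi}_{L^\infty(0,l)}^2\qquad\text{if }\omega l\ge1 .
\end{equation}

\subsection{Properties of the potential}

To treat both functionals at once, we use the potential $f_\delta$ with a small parameter $\delta\ge0$. When $\delta=0$ we have $f_0=f$, and \emph{the field $\M$ is omitted}. We write
\begin{equation}\label{ell}
 f_\delta(\Q,\M)=g_\delta(\Q)+\delta\,\ell(\Q,\M),
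\end{equation}
where, with $\lambda_1=\lambda_1(\Q)\ge0$,
\begin{align*}
 \ell(\Q,\M)&:=\tfrac14(1-\abs\M^2)^2-\beta\,\Q\M\cdot\M+\beta\lambda_1+\beta^2\lambda_1^2,\\
 g_\delta(\Q)&:=f(\Q)-\delta(\beta\lambda_1+\beta^2\lambda_1^2)+\kappa_\delta .
\end{align*}
We have $\ell\ge0$, with equality when $\M$ is an eigenvector for $\lambda_1$ and $\abs\M^2=1+2\beta\lambda_1$. In particular, $\min g_\delta=0$.

\begin{lemma}\label{lem:pot}
For small $\delta\ge0$ there are numbers $s_\delta$, $m_\delta$, with $s_0=1$, $s_\delta\to1$ and $m_\delta$ bounded as $\delta\to0$, such that
\[
 f_\delta\left(s_\delta(\n\otimes\n-\tfrac13\I),\,m_\delta\n\right)=0\quad\text{if }\abs\n=1,
 \qquad f_\delta(\Q,\M)\ge c\dist^2(\Q,s_\delta\NN).
\]
\end{lemma}

\begin{proof}
By frame indifference, it is enough to study $g_\delta$ on the plane of traceless diagonal matrices. On this plane $f$ has quartic growth and three zeros. It is a standard fact that these are non-degenerate minima (see e.g.~\cite{Canevari}). Near each of them, $\lambda_1$ is a linear function. Hence, for small $\delta$, the function $g_\delta$ is uniformly convex near each zero of $f$, with a unique minimum point there, and it is bounded away from zero elsewhere. By uniqueness, the minimum point is invariant under the exchange of its two smallest entries, so it belongs to $s_\delta\NN$ for some $s_\delta$ close to $1$. The lemma follows from~\eqref{ell}, with $m_\delta^2=1+\frac43\beta s_\delta$.
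\end{proof}

\subsection{Symmetric configurations}

From now on we work on $B_R$, with the energy density
\[
 e:=\frac1{s_\delta^2}\left(\frac12\abs{\nabla\Q}^2+\frac\delta2\abs{\nabla\M}^2+f_\delta(\Q,\M)\right).
\]
If $R=1/\eps$, the change of variable $x\mapsto\eps x$ turns $\eps s_\delta^2\int_{B_R}e$ into $\E_\eps$ when $\delta=0$, and into $\F_\eps$ when $\delta=\eps$. We set $\P:=\Q/s_\delta$, and $\phi$, $\Theta$, $U$ always refer to $\P$. We split $e=e'+e''$, where
\[
 e':=\frac12\abs{\nabla\P}^2+\frac{f_\delta}{2s_\delta^2},\qquad e'':=\frac{\delta\abs{\nabla\M}^2+f_\delta}{2s_\delta^2}.
\]
By Lemmas~\ref{lem:gap} and~\ref{lem:pot}, $f_\delta/s_\delta^2\ge4c_0(1-\phi)^2$ for a constant $c_0>0$.

We use the Mercator coordinates
\[
 x=e^\xi(\sech y\cos\theta,\ \sech y\sin\theta,\ \tanh y).
\]
A $k$-symmetric pair is determined by its values on $\{\theta=0,\ y\ge0\}$. On the line $\{y=0\}$ the function $U$ is real, and we denote it by $U(\xi)$. For a Borel set $A\subseteq(-\infty,\log R]$ we have
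\[
 \int_{\{\log\abs x\in A\}}e'=4\pi\,\II(A),\qquad \II(A):=\int_A\int_0^{+\infty}\mathfrak e\;\d y\,\d\xi,
\]
where
\begin{equation}\label{reduced}
 \mathfrak e:=e^\xi\left\{\frac12\abs{\partial_y\P}^2+\frac{k^2}2\abs{[\J,\P]}^2+\sech^2y\left(\frac12\abs{\partial_\xi\P}^2+e^{2\xi}\frac{f_\delta}{2s_\delta^2}\right)\right\}.
\end{equation}
We also write $\abs A_*:=\int_Ae^\xi\,\d\xi$, which is the length of $A$ in the radial variable. Let $\nabla$ denote the gradient in $(\xi,y)$ when applied to $\phi$ or $\Theta$, and let
\[
 \mathfrak m:=\tfrac18\abs{\nabla\phi}^2+c_0e^{2\xi}(1-\phi)^2 .
\]
Lemma~\ref{lem:gap} gives two pointwise bounds:
\begin{align}
 e^{-\xi}\mathfrak e&\ge\phi^2\left((\partial_y\Theta)^2+k^2\sin^2\Theta\right)+\tfrac14(\partial_y\phi)^2+2c_0e^{2\xi}\sech^2y\,(1-\phi)^2,\label{low1}\\
 e^{-\xi}\mathfrak e&\ge\sech^2y\left(\phi^2\abs{\nabla\Theta}^2+2\mathfrak m\right).\label{low2}
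\end{align}

\subsection{First consequences of the Euler-Lagrange equations}

Critical points of $\int_{B_R}e$ solve
\begin{equation}\label{EL}
 \Delta\Q=\nabla f(\Q)-\delta\beta\left(\M\otimes\M-\tfrac13\abs\M^2\I\right),\qquad
 \Delta\M=(\abs\M^2-1)\M-2\beta\Q\M,
\end{equation}
where the second equation is absent if $\delta=0$.

\begin{lemma}\label{lem:EL}
Let $(\Q,\M)\in W^{1,2}(B_R)$ be a weak solution of~\eqref{EL} with homogeneous Neumann conditions. Then $(\Q,\M)$ is smooth in $\overline{B}_R$, and
\begin{equation}\label{sup}
 \abs\Q+\abs\M\le C\ \text{ in }B_R,\qquad \abs{\nabla\Q}+\abs{\nabla\M}\le C\ \text{ in }B_{R-1}.
\end{equation}
Moreover, whenever $B_r(x)\subseteq B_R$,
\begin{equation}\label{mono}
 \frac{\d}{\d r}\left(\frac1r\int_{B_r(x)}e\right)\ge\frac{2}{s_\delta^2\,r^2}\int_{B_r(x)}f_\delta .
\end{equation}
\end{lemma}

\begin{proof}
The nonlinearities are cubic, hence subcritical, so the solution is smooth. For the uniform bound we argue as in~\cite{CDS1}. We have
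\[
 \tfrac12\Delta\abs\M^2\ge\abs\M^2\left(\abs\M^2-1-2\beta\abs\Q\right),\qquad
 \tfrac12\Delta\abs\Q^2\ge c\abs\Q^4-C-\delta\beta\abs\Q\abs\M^2 .
\]
By the maximum principle and Hopf's lemma, the first inequality gives $\abs\M^2\le1+2\beta\max\abs\Q$, and then the second gives $\abs\Q\le C$. The gradient bound follows from interior estimates.

Next, the stress-energy tensor $s_\delta^2e\,\I-(\partial_i\Q\cdot\partial_j\Q+\delta\,\partial_i\M\cdot\partial_j\M)_{ij}$ is divergence-free, and its trace is $s_\delta^2e+2f_\delta$. Testing it against the radial field centred at $x$ gives $\int_{B_r(x)}(e+2f_\delta/s_\delta^2)\le r\int_{\partial B_r(x)}e$, which is~\eqref{mono}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Throughout this section we assume that
\begin{equation}\label{regime}
 k\ge k_0,\qquad R\ge\Lambda\rb,\qquad 0\le\delta\le\frac1R,\qquad\text{where }\ \rb:=k\,e^{8k/\pi}.
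\end{equation}
The constant $\Lambda\ge4$ will be fixed in Proposition~\ref{prop:lower}, and $k_0$ is taken sufficiently large. Since $2<8/\pi<3$, we have $ke^{2k}/\rb\to0$ and $\rb/e^{3k}\to0$ as $k\to+\infty$. We also note that
\begin{equation}\label{rhobar}
 2k=\frac\pi4\log\frac\rb k .
\end{equation}

Constant maps are $k$-symmetric minimisers, so we need a constraint to exclude them. We fix a continuous function $h\colon\R\to[0,1]$ with $h=1$ on $(-\infty,-3/4]$ and $h=0$ on $[-1/2,+\infty)$, and we set
\[
 \G(\Q):=\frac4R\int_{3R/4}^Rh\big(U(\log t)\big)\,\d t .
\]
By symmetry, $\G$ is a weighted integral of the trace of $\Q$ on a planar annulus. Therefore, it is continuous under weak $W^{1,2}$-convergence of $k$-symmetric maps.

\subsection{An upper bound}

\begin{prop}\label{prop:upper}
There exist a constant $c_1>0$ and a $k$-symmetric pair in $W^{1,2}(B_R)$ such that $\G(\Q)=1$ and $\int_{B_R}e\le8\pi kR-2c_1\rb$.
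\end{prop}

\begin{proof}
We fix, once and for all, a function $\Theta_0(X,Y)$ on $\{Y\ge0\}$, with values in $[0,\pi/2]$, such that:
\begin{itemize}
\item $\Theta_0=0$ for $X\le-1$, and $\Theta_0=2\arctan e^{-Y}$ for $X\ge1$;
\item $\Theta_0(X,0)=0$ for $X<0$, and $\Theta_0(X,0)=\pi/2$ for $X>0$;
\item $\Theta_0=\frac12(\pi-\arg(X+iY))$ in the half-disc of radius $1/2$ about the origin;
\item $\Theta_0$ is locally Lipschitz away from the origin, and $\Theta_0+\abs{\nabla\Theta_0}\le Ce^{-Y}$ outside that half-disc.
\end{itemize}
Let $e^{2k}\le r\le\rb$. On $\{\theta=0,\ y\geq 0\}$ we define
\[
 \Theta:=\Theta_0\big(k(\xi-\log r),ky\big),\qquad \n:=(\sin\Theta,0,\cos\Theta),\qquad \chi:=\min\{1,\ r\abs{(\xi-\log r,y)}\}.
\]
We set $\P:=\chi(\n\otimes\n-\frac13\I)$ and $\M:=m_\delta\eta\,\n$, where $\eta$ is the minimum between $1$ and the distance from the disc $\{x_3=0,\ \abs x\le r\}$. On $\{y=0\}$ we have $\S\P\S=\P$ and $M_3=0$. Thus the pair extends to a $k$-symmetric pair in $W^{1,2}(B_R)$, and $\G(\Q)=1$.

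We compute the Dirichlet energy of $\P$ from~\eqref{reduced}. It vanishes for $\xi\le\log r-1/k$. For $\xi\ge\log r+1/k$, we have $\partial_\xi\Theta=0$ and $\partial_y\Theta=-k\sin\Theta$. Each half-meridian then has energy $2k$, and this region contributes at most $8\pi k(R-r)$. In the remaining strip $e^\xi\le r(1+2/k)$, and the contribution is at most
\[
 4\pi r\left(1+\frac2k\right)\left(\frac\pi4\log\frac rk+C\right)\le\pi^2r\log\frac rk+Cr,
\]
because $\log r\le3k$.

The potential is bounded on $\{\chi<1\}$, a set of volume at most $Cr$. It is at most $C\delta$ on $\{\chi=1,\ \eta<1\}$, a set of volume at most $Cr^2$, and it vanishes elsewhere. Since $\eta\le C\chi$ and $\chi^2\abs{\nabla\n}^2\le\frac12\abs{\nabla\P}^2$, we also have $\delta\int\abs{\nabla\M}^2\le C\delta(r^2+kR)$. As $\delta\le1/R$, all these terms are at most $Cr$. Using~\eqref{rhobar}, we conclude that
\[
 \int_{B_R}e\le8\pi kR+r\left(\pi^2\log\frac r\rb+C\right).
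\]
It remains to take $r=2c_1\rb$, with $c_1\le1/2$ so small that the bracket is at most $-1$.
\end{proof}

\subsection{Lower bounds on meridians and half-circles}

In this subsection, $(\Q,\M)$ is any smooth $k$-symmetric pair on $\overline B_R$. The first lemma estimates the energy of the wall.

\begin{lemma}\label{lem:meridian}
Let $2k\le\xi\le\log R$ and $t:=e^\xi$. If $U(\xi)<0$ and $k^{-1/2}\le Y\le\xi/4$, then
\begin{equation}\label{mer}
 \frac1t\int_0^Y\mathfrak e(\xi,y)\,\d y\ge2k\tanh\frac{kY}2-Ck^3t^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the left-hand side is at most $2k$. On $[0,Y]$ we have $t^2\sech^2y\ge t^{3/2}$. By~\eqref{low1} and~\eqref{sob}, it follows that $\abs{1-\phi}^2\le Ckt^{-3/4}\le1/4$ on $[0,Y]$, and then that $\int_0^Y\sin^2\Theta\le8/k$.

Let $w(y):=\tanh(k(Y-y)/2)$, so that $w(Y)=0$ and $-2w'=k(1-w^2)$. Since $1-\cos\Theta\le\sin^2\Theta$, two applications of Young's inequality give
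\begin{align*}
 -\partial_y\big(2kw(1-\cos\Theta)\big)
 &\le\phi^2(\partial_y\Theta)^2+k^2w^2\phi^{-2}\sin^2\Theta+k^2(1-w^2)\sin^2\Theta\\
 &\le\phi^2\left((\partial_y\Theta)^2+k^2\sin^2\Theta\right)+Ck^2\abs{1-\phi}\sin^2\Theta\\
 &\le t^{-1}\mathfrak e+Ck^4t^{-3/2}\sin^2\Theta .
\end{align*}
We integrate over $[0,Y]$. As $\Theta=\pi/2$ at $y=0$, the left-hand side gives $2kw(0)$.
\end{proof}

Let $A\subseteq[2k,\log R]$ be a Borel set on which $U<0$ almost everywhere. With $Y=\xi/4$, the right-hand side of~\eqref{mer} is at least $2k-4kt^{-k/4}-Ck^3t^{-3/2}$. The last two terms have integral at most $1$ over $t\geq e^{2k}$, for large $k$. Therefore
\begin{equation}\label{wall}
 \II(A)\ge2k\abs A_*-1 .
\end{equation}
Let $\II'$ be defined as $\II$, but with $y$ restricted to $[0,k^{-1/2}]$. The choice $Y=k^{-1/2}$ gives
\begin{equation}\label{wall'}
 \II'(A)\ge(2k-1)\abs A_*-1 .
\end{equation}

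The second lemma estimates the energy of the line. We set
\[
 \sigma:=\frac1{200k},\qquad \omega_a:=\min\{e^a,e^{3k}\}.
\]

\begin{lemma}\label{lem:circle}
Let $2k\le a\le\xi_-<\xi_+\le\log R$, with $s:=(\xi_+-\xi_-)/2\le\sigma$. Let $\mathscr C$ be the half-circle in $\{y\ge0\}$ with diameter $[\xi_-,\xi_+]$. If one of the numbers $U(\xi_\pm)$ is at most $0$ and the other is larger than $-1/2$, then
\begin{equation}\label{circ}
 \int_{\mathscr C}\left(\phi^2\abs{\nabla\Theta}^2+\mathfrak m\right)\d\H^1+\sum_\pm\int_0^\sigma\mathfrak m(\xi_\pm,y)\,\d y\ge\frac{\pi}{4(s+C_0/\omega_a)}
\end{equation}
for some constant $C_0$.
\end{lemma}

\begin{proof}
We write $\omega=\omega_a$ and note that $e^\xi\ge\omega$ on $\mathscr C$ and on the two vertical segments. If $\phi\le3/4$ at one endpoint of $\mathscr C$, then by~\eqref{sob} the corresponding segment contributes at least $c\,\omega$, which is enough. Otherwise, $U<-3/4$ at one endpoint and $U>3/4$ at the other.

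If $s\le1/\omega$, the first integral is at least $\frac18\int_{\mathscr C}\abs{\nabla U}^2\ge c/s\ge c\,\omega$, which is again enough. If $s\ge1/\omega$, let $m:=\max_{\mathscr C}\abs{1-\phi}$. When $m<1$, the angle $\Theta$ is continuous on $\mathscr C$ and goes from $0$ to $\pi/2$. By the Cauchy-Schwarz inequality and~\eqref{sob}, the first integral is in any case at least
\[
 (1-m)_+^2\,\frac\pi{4s}+c\,\omega m^2\ge\left(\frac{4s}\pi+\frac1{c\,\omega}\right)^{-1}.\qedhere
\]
\end{proof}

\subsection{The global lower bound}

\begin{prop}\label{prop:lower}
If $\Lambda$ and $k_0$ are large enough, the following holds. Let $(\Q,\M)$ be a smooth $k$-symmetric pair on $\overline B_R$ such that
\begin{equation}\label{hyp}
 \G(\Q)\ge\frac14,\qquad \int_{B_R}e\le8\pi kR-c_1\rb .
\end{equation}
Then $\G(\Q)\ge3/4$, and there exists $\rho\le R/2$ with the following properties.
\begin{enumerate}[(a)]
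\item\label{La} $c\rb\le\rho\le C\rb$.
\item\label{Lb} $\int_{B_\rho}e+\int_{B_R}(\delta\abs{\nabla\M}^2+f_\delta)\le C\rho$.
\item\label{Lc} $\big|\int_{B_t}e-8\pi kt\big|\le C\rho$ whenever $(1+C/k)\rho\le t\le R$.
\item\label{Ld} $\int_{B_t\cap\{\abs{x_3}>\abs x/\sqrt k\}}e\le Ct$ whenever $2\rho\le t\le R$.
\item\label{Le} The sets $\{t\in(0,\rho)\colon U(\log t)<0\}$ and $\{t\in(\rho,R)\colon U(\log t)>0\}$ have length at most $C\rho/k$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $L:=\log R$. By~\eqref{hyp},
\begin{equation}\label{budget}
 \II((-\infty,L])+\frac1{4\pi}\int_{B_R}e''\le2kR-c\rb .
\end{equation}
No constant $c$ or $C$ below depends on $\Lambda$.

\setcounter{step}{0}
\begin{step}[Growth of intervals]
By uniform continuity, only finitely many components of $\{\xi\in[0,L]\colon U(\xi)<0\}$ meet $\{U\le-1/2\}$. Let $H$ be the union of their closures. Then $U\le0$ on $H$, with strict inequality outside a finite set, and $U>-1/2$ on $[0,L]\setminus H$. We call \emph{transitions} the finitely many boundary points of $H$ in $(0,L)$.

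For each time $s\in[0,\sigma]$ we construct a finite family of disjoint closed intervals in $[0,L]$ that covers the transitions. An interval is \emph{active} if it contains an odd number of transitions and neither of the points $0$, $L$. At time $0$, the intervals are the transitions themselves. At time $s$, each active interval of half-length exactly $s$ expands about its centre with unit speed, while all other intervals stay still. Intervals that come into contact are replaced by their union, which happens finitely many times. If such a union is active, then so is one of its parts. Consequently, at time $s$ every active interval has half-length at least $s$.

Let $K$ be the union of the intervals at time $\sigma$. We call \emph{gaps} the components of $[0,L]\setminus K$. A gap is either contained in $H$, in which case we call it \emph{horizontal}, or disjoint from $H$, in which case we call it \emph{vertical}. A component of $K$ lying between two gaps of different type is active.
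\end{step}

\begin{step}[The energy above $K$]
An interval $[\xi_-,\xi_+]$ that is expanding at a time $s>0$ has exactly one endpoint in $H$. So Lemma~\ref{lem:circle} applies to it, provided $\xi_-\ge a\ge2k$. As $s$ varies, the half-circles built on the expanding intervals sweep, with unit speed, finitely many half-annuli. These have disjoint interiors and lie in $K\times[0,\sigma]$. The endpoints $\xi_\pm$ sweep $K$ exactly once, also with unit speed.

We may therefore multiply~\eqref{circ} by $(1-\sigma^2)e^{\xi_-}$, sum over the expanding intervals, integrate in $s$, and compare with~\eqref{low2}. One copy of $\mathfrak m$ in~\eqref{low2} is used for the half-circles and the other for the vertical segments. We find that each expanding interval contributes to $\II(K)$ at a rate of at least $e^{\xi_-}\lambda_a(s)$, where
\[
 \lambda_a(s):=\frac{\pi(1-\sigma^2)}{4(s+C_0/\omega_a)}\ge150k\qquad\text{for }0\le s\le\sigma .
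\]
On the other hand, it contributes to $\abs K_*$ at the rate $e^{\xi_-}+e^{\xi_+}\le\frac{15}7e^{\xi_-}$.

We say that $b\in[0,L]$ is \emph{admissible} if $b\notin K$ or $b=L$. The previous estimates imply that, for admissible $b>2k+1$,
\begin{equation}\label{K1}
 \II(K\cap[2k,b])\ge70k\abs{K\cap[2k+1,b]}_* .
\end{equation}
Likewise, every component $I$ of $K$ contained in $[2k,L]$ satisfies
\begin{equation}\label{K2}
 \II(I)\ge4k\abs I_* .
\end{equation}
We claim that, if such a component is active and has left endpoint $a$, then
\begin{equation}\label{K3}
 \II(I)\ge4k\abs I_*+\frac\pi4e^a\left(\log\frac{\omega_a}k-C\right).
\end{equation}
Indeed, let $N(s)$ be the number of intervals contained in $I$ that are expanding at time $s$. Since $10k\,e^{\xi_-}\ge4k(e^{\xi_-}+e^{\xi_+})$, we have
\[
 \II(I)\ge4k\abs I_*+e^a\int_0^\sigma(\lambda_a(s)-10k)N(s)\,\d s .
\]
The quantity $\int_0^sN$ is the total half-length of the intervals contained in $I$ at time $s$. At least one of them is active, so $\int_0^sN\ge s$. The function $\lambda_a-10k$ is non-negative and decreasing. An integration by parts then shows that the last integral is at least $\int_0^\sigma(\lambda_a-10k)$. This gives~\eqref{K3}, because $\sigma^2\log\omega_a\le C$.
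\end{step}

\begin{step}[Definition of $\rho$]
By~\eqref{budget} and~\eqref{K1}, we have $\abs{K\cap[2k+1,L]}_*\le R/35$. On the other hand, $\G(\Q)\ge1/4$ implies that $\abs{H\cap[\log(3R/4),L]}_*\ge R/16$. Hence, some horizontal gap contains a point $b_0\ge\log(3R/4)$. Let $a$ be the right endpoint of the last vertical gap before $b_0$, with $a:=0$ if there is none.

Let $b>\max\{a,2k+1\}$ be admissible and such that no vertical gap meets $(a,b)$. If $a\le2k+1$, then~\eqref{wall} and~\eqref{K1} give
\begin{equation}\label{caseA}
 \II([0,b])\ge2k(e^b-e^{2k+1})-1 .
\end{equation}
If $a>2k+1$, the component of $K$ that starts at $a$ is active. We apply~\eqref{K3} to this component, \eqref{K2} to the following ones, and~\eqref{wall} to the union of the gaps in $(a,b)$. By~\eqref{rhobar}, we obtain
\begin{equation}\label{caseB}
 \II([a,b])\ge2ke^b-1+2k\abs{K\cap[a,b]}_*+\frac\pi4e^a\left(\log\frac{\omega_a}\rb-C\right).
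\end{equation}
The last term is positive if $e^a\ge e^{3k}$, and it is always at least $-C\rb$. Taking $b=b_0$, in both cases we find $\II([0,b_0])\ge\frac32kR-C\rb$.

Suppose that there is a vertical gap to the right of $b_0$. Then $K$ has an active component $I$ with left endpoint $a'\ge b_0$. If $\Lambda$ and $k_0$ are large, $\omega_{a'}/\rb$ is so large that~\eqref{K3} and~\eqref{rhobar} give $\II(I)\ge2ke^{a'}\ge\frac32kR$. Then $\II([0,L])\ge3kR-C\rb$, which contradicts~\eqref{budget}.

Therefore, no vertical gap meets $(a,L)$, and we can take $b=L$. Since $ke^{2k}/\rb\to0$, the inequality~\eqref{caseA} with $b=L$ contradicts~\eqref{budget}. Thus $a>2k+1$, and we define $\rho:=e^a$. From~\eqref{budget} and~\eqref{caseB} we get
\begin{equation}\label{master}
 \II((-\infty,a])+\frac1{4\pi}\int_{B_R}e''+2k\abs{K\cap[a,L]}_*+\frac\pi4\rho\left(\log\frac{\omega_a}\rb-C\right)\le-c\rb .
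\end{equation}
\end{step}

\begin{step}[Conclusion]
The first three terms in~\eqref{master} are non-negative. Hence $\omega_a=\rho$, and the ratio $z:=\rho/\rb$ satisfies $z(\log z-C)\le-c$. This proves~\ref{La}, and also $\rho\le R/2$ if $\Lambda$ is large. Returning to~\eqref{master}, we obtain~\ref{Lb} and
\begin{equation}\label{Ksmall}
 \abs{K\cap[a,L]}_*\le C\rho/k .
\end{equation}

Let $t$ be as in~\ref{Lc}, with a large enough constant $C$. By~\eqref{Ksmall}, there are admissible points $a<b'\le\log t\le b''$ with $e^{b''}-e^{b'}\le C\rho/k$. From~\eqref{caseB}, and from~\eqref{wall} and~\eqref{K2}, we get
\[
 \II([a,b'])\ge2kt-C\rho,\qquad \II([b'',L])\ge2k(R-t)-C\rho .
\]
Since $\int_{B_R}e\le8\pi kR$, this proves~\ref{Lc}. The estimates of Step~2 only involve the region $y\le\sigma$. Hence, using~\eqref{wall'} instead of~\eqref{wall}, we also have $\II'([a,b'])\ge2kt-Ct$. Together with~\ref{Lc}, this proves~\ref{Ld}.

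The bound on the first set in~\ref{Le} follows from~\ref{Lb} and~\eqref{wall}, since $e^{2k}\le\rho/k$. The bound on the second set follows from~\eqref{Ksmall}.

Finally, if $\xi\ge2k$ and $\abs{U(\xi)}\le3/4$, then~\eqref{low1} and~\eqref{sob} give $\int_0^1\mathfrak e(\xi,y)\,\d y\ge ce^{2k}e^\xi$. By~\eqref{budget}, the set of such $\xi$ has radial length at most $CkRe^{-2k}$. Together with~\ref{Le}, this shows that $\G(\Q)\ge1-C/k\ge3/4$.\qedhere
\end{step}
\end{proof}

\section{Existence and compactness}\label{sec:compact}

\subsection{Existence of solutions}

\begin{prop}\label{prop:exist}
Under the assumption~\eqref{regime}, the system~\eqref{EL} has a smooth $k$-symmetric solution in $B_R$, with homogeneous Neumann conditions, that satisfies \ref{La}--\ref{Le} of Proposition~\ref{prop:lower} for some $\rho\le R/2$. If $\delta=0$, there also exists a $k$-symmetric solution in $\R^3$ that satisfies~\eqref{sup}, \eqref{mono} and \ref{La}--\ref{Le} with $R=+\infty$.
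\end{prop}

\begin{proof}
We minimise $\int_{B_R}e$ among the $k$-symmetric pairs in $W^{1,2}(B_R)$ with $\G(\Q)\ge1/2$. This class is weakly closed, and the functional is coercive and weakly lower semicontinuous. By Proposition~\ref{prop:upper}, there is a minimiser $(\Q,\M)$, and its energy is at most $8\pi kR-2c_1\rb$.

Dilations and radial mollifiers preserve~\eqref{symm}. Hence $(\Q,\M)$ is a strong $W^{1,2}$-limit of smooth $k$-symmetric pairs, which eventually satisfy~\eqref{hyp}. By Proposition~\ref{prop:lower} and the continuity of $\G$, we have $\G(\Q)\ge3/4$. So the constraint is not active, and $(\Q,\M)$ is a local minimiser among all $k$-symmetric pairs.

These pairs are the fixed points of an orthogonal action of a compact group on $W^{1,2}(B_R)$, which leaves the functional invariant. By the principle of symmetric criticality~\cite{Palais}, $(\Q,\M)$ is a critical point in the whole space, that is, a weak solution of the Neumann problem. It is smooth by Lemma~\ref{lem:EL}, so Proposition~\ref{prop:lower} applies to it.

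For the last statement, we fix $k$ and $\delta=0$ and let $R\to+\infty$. By~\eqref{sup} and~\ref{La}, along a subsequence the solutions converge in $C^2_{\mathrm{loc}}(\R^3)$ and the radii $\rho$ converge. The constants do not depend on $R$, so all the estimates pass to the limit. For~\ref{Le} we use Fatou's lemma, as the sets are defined by strict inequalities.
\end{proof}

\subsection{The limit of large winding number}

We now consider a sequence of solutions given by Proposition~\ref{prop:exist}, with $k\to+\infty$ and $R/\rho\to T\in[2,+\infty]$; the case $R=+\infty$ is allowed. Note that $\delta\to0$ and $s_\delta\to1$. We set
\[
 \widehat\Q(x):=\Q(\rho x),\qquad \widehat\mu:=\frac{\rho^2}k\,e(\rho x)\,\d x,\qquad \Gamma_1:=\{x_3=0,\ \abs x=1\}.
\]

\begin{prop}\label{prop:limit}
As $k\to+\infty$, the following statements hold.
\begin{enumerate}[(i)]
\item\label{P1} $\widehat\mu\rightharpoonup4\,\H^1\res\Gamma_1+4\abs x^{-1}\H^2\res\{x_3=0,\ 1<\abs x<T\}$ weakly* in $B_T$.
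\item\label{P2} $\dist(\widehat\Q,\NN)\to0$ locally uniformly in $B_T\setminus\Gamma_1$.
\item\label{P3} For large $k$, the leading eigenvector of $\widehat\Q$ is $\pm\e_3$ on any given compact subset of $\{x_3=0,\ \abs x<1\}$, and is orthogonal to $\e_3$ on any given compact subset of $\{x_3=0,\ 1<\abs x<T\}$. Moreover, $\widehat\Q$ is non-orientable along any given loop in $B_T\setminus\Gamma_1$ that has odd linking number with $\Gamma_1$.
\end{enumerate}
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}[The limit measure]
Any limit of $\widehat\mu$ is invariant under rotations about the vertical axis. By~\ref{Ld}, it is supported in $\{x_3=0\}$. By~\ref{Lb} and~\ref{Lc}, it gives mass $0$ to $B_1$ and mass $8\pi t$ to $B_t$ for $1<t<T$. These properties determine the measure, and~\ref{P1} follows.
\end{step}

\begin{step}[No defects away from the axis]
Suppose that~\ref{P2} fails. Then, along a subsequence, there are $\eta>0$ and points $x_k$ such that $\dist(\Q(x_k),\NN)\ge\eta$ and $x_k/\rho\to\widehat x\in B_T\setminus\Gamma_1$. Let $d_k$ be the distance of $x_k$ from the vertical axis. By symmetry, Lemma~\ref{lem:pot} and~\eqref{sup}, we have $f_\delta\ge c_\eta$ in a tube of radius $c_\eta>0$ around the horizontal circle through $x_k$. Hence, for a smaller $c_\eta$, we have $\int_{B_r(x_k)}f_\delta\ge c_\eta r$ whenever $1\le r\le d_k$ and $B_r(x_k)\subseteq B_{R-1}$. Integrating~\eqref{mono}, for any fixed small $\tau>0$ and large $k$ we obtain
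\begin{equation}\label{logd}
 \frac1{\tau\rho}\int_{B_{\tau\rho}(x_k)}e\ge c_\eta\log\min\{d_k,\tau\rho\}\qquad\text{if }d_k\ge1 .
\end{equation}
Assume that $\widehat x$ is not on the axis. Then the right-hand side is at least $2c_\eta k$ for large $k$. By~\ref{P1}, the left-hand side is at most $(C\tau+\mathrm o(1))k$, since $\widehat x\notin\Gamma_1$. For small $\tau$, this is a contradiction.
\end{step}

\begin{step}[No defects near the axis]
Assume now that $\widehat x$ is on the axis. We use~\ref{Lb} if $\widehat x=0$, and~\ref{Ld} otherwise. In both cases we find a small $\tau>0$ for which the left-hand side of~\eqref{logd} is bounded uniformly in $k$. Hence $d_k$ is bounded. Moreover, \eqref{mono} gives $\int_{B_r(x_k)}e\le C_\tau r$ for all $r\le\tau\rho$, with $C_\tau$ independent of $k$.

We translate vertically, so that $x_k$ stays bounded. By~\eqref{sup}, a subsequence of the translated maps converges in $C^1_{\mathrm{loc}}$ to a bounded entire solution $\Q_\infty$ of $\Delta\Q=\nabla f(\Q)$. The energy of $\Q_\infty$ in $B_r$ grows at most linearly in $r$, and $\Q_\infty$ does not take all its values in $\NN$.

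By~\eqref{symm}, we have $k\abs{[\J,\Q]}\le(x_1^2+x_2^2)^{1/2}\abs{\nabla\Q}$. Therefore $[\J,\Q_\infty]=0$, which means that $\Q_\infty=q\,(\e_3\otimes\e_3-\frac13\I)$ for a scalar function $q$. This function is a bounded entire solution of $\Delta q=F'(q)$, where
\[
 F(q):=\tfrac32f\left(q\,(\e_3\otimes\e_3-\tfrac13\I)\right)\ge0 .
\]
By Modica's theorem~\cite{Modica}, for any such solution in $\R^3$ the quantity $r^{-2}\int_{B_r}(\frac12\abs{\nabla q}^2+F(q))$ is non-decreasing in $r$. Here it tends to zero as $r\to+\infty$, so it vanishes identically. Then $f(\Q_\infty)\equiv0$, a contradiction. This proves~\ref{P2}.
\end{step}

\begin{step}[Topology]
Let $I$ be a non-degenerate compact interval contained in $[0,1)$ or in $(1,T)$. By~\ref{P2}, for large $k$ the function $U$ does not vanish at the points $\rho t\,\e_1$, $t\in I$, so it has constant sign there. By~\ref{Le}, the sign is positive in the first case and negative in the second. This proves the first part of~\ref{P3}.

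Now consider the circle of centre $\e_1$ and radius $1/2$ in the plane $\{x_2=0\}$. Along its upper half, we choose a continuous leading eigenvector that equals $\e_3$ at $\frac12\e_1$. At $\frac32\e_1$ this vector is horizontal, hence fixed by $\S$. Its reflection by $\S$ therefore continues it along the lower half of the circle, and returns to $\frac12\e_1$ with the value $-\e_3$. So $\widehat\Q$ is non-orientable along this circle. Any loop with odd linking number is homotopic to an odd multiple of this circle, within a compact subset of $B_T\setminus\Gamma_1$. The conclusion follows from~\ref{P2}.\qedhere
\end{step}
\end{proof}

\section{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $R:=1/\eps$. We take $\delta:=0$ for $\E_\eps$ and $\delta:=\eps$ for $\F_\eps$. Let $k$ be the largest integer such that $\Lambda ke^{8k/\pi}\le R$. Then $R\le C\rb$ and $k/\abs{\log\eps}\to\pi/8$. We take the solution given by Proposition~\ref{prop:exist} and set $\Q_\eps(x):=\Q(Rx)$, $\M_\eps(x):=\M(Rx)$.

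The bounds~\eqref{bounds} and the $L^1$-bound on $\nu_\eps$ follow from~\eqref{sup}, \ref{Lb} and~\ref{Lc}. By~\ref{La}, the ratio $\rho/R$ lies in $[c,1/2]$, so it converges to some $r_\star\in(0,1/2]$ along a subsequence. Statements~\ref{A1} and~\ref{A2} now follow from Proposition~\ref{prop:limit} by rescaling. No mass is lost at $\partial\Omega$, since $\mu_\star(\Omega)=\pi^2$.

By~\eqref{symm}, we have $k^2\int_\Omega\abs{[\J,\Q_\eps]}^2\le\int_\Omega\abs{\nabla\Q_\eps}^2\le Ck$. Hence $[\J,\Q_\eps]\to0$ in $L^2(\Omega)$. The only element of $\NN$ that commutes with $\J$ is $\e_3\otimes\e_3-\frac13\I$, so~\eqref{bounds} and~\ref{A2} imply that $\Q_\eps$ converges to this matrix in $L^2(\Omega)$. If a subsequence were bounded in $W^{1,p}(\Omega)$ for some $p>1$, the traces on $\Sigma$ would converge to the same matrix. However, Proposition~\ref{prop:limit} shows that $(\Q_\eps)_{33}\to-1/3$ on $\Sigma$. This proves~\ref{A3}.

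It remains to bound $\nu_\star$ from below. On a compact subset of $D$ and for small $\eps$, the matrix $\Q_\eps$ is close to $\e_3\otimes\e_3-\frac13\I$, while $\M_\eps\perp\e_3$ by symmetry. There we have $\Q_\eps\M_\eps\cdot\M_\eps\le0$, so $\ell(\Q_\eps,\M_\eps)\ge\beta\lambda_1\ge\beta/2$. By~\eqref{sup}, $\ell\ge\beta/4$ in a layer of thickness $c\eps$ around that subset. By~\eqref{ell}, $\nu_\eps\ge\beta/(4\eps)$ in the layer. Therefore $\nu_\star\ge c\,\H^2\res D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Q_k$ be the entire solution given by Proposition~\ref{prop:exist}, and let $\rho_k$ be the corresponding radius. The three estimates in the statement follow from~\ref{La}, \ref{Lb} and~\ref{Lc}. Since $k/\log\rho_k\to\pi/8$, the remaining assertions follow from Proposition~\ref{prop:limit} with $T=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
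Let $e_\eps$ be the energy density, and let
\[
 \mathbf G_\eps:=(\partial_i\Q_\eps\cdot\partial_j\Q_\eps+\eps\,\partial_i\M_\eps\cdot\partial_j\M_\eps)_{ij},
\]
without the last term in the case of $\E_\eps$. The tensor $e_\eps\I-\mathbf G_\eps$ is divergence-free. Moreover, $\mathbf G_\eps\ge0$ and $\tr\mathbf G_\eps\le2e_\eps$. We divide by $\abs{\log\eps}$ and pass to a subsequence. In the limit we obtain a field of symmetric matrices $\mathbf A$ such that
\begin{equation}\label{stress}
 -\I\le\mathbf A\le\I,\qquad \tr\mathbf A\ge1,\qquad \int_\Omega\mathbf A:\nabla\mathbf X\,\d\mu_\star=0\quad\text{for all }\mathbf X\in C^1_c(\Omega,\R^3).
\end{equation}
Let $d:=\dist(\cdot,\Gamma)$. Given $\eta>0$, let $\chi\colon[0,+\infty)\to[0,1]$ be a smooth function, equal to $1$ near $0$ and supported in $[0,1)$, with $\abs{\chi'}\le1+\eta$.

First we take $\mathbf X=\chi(d/r)\,g\,\mathbf Z$, where $\mathbf Z\in C^1_c(\Omega,\R^3)$ and $g$ is a smooth function that vanishes on $\Gamma$. As $r\to0$, the gradient of $\mathbf X$ stays bounded, equals $\mathbf Z\otimes\nabla g$ on $\Gamma$, and tends to zero elsewhere. Hence $\mathbf A\nabla g=0$ at $\mu_\star$-almost every point of $\Gamma$. It follows that $\mathbf A$ is a multiple of $\boldsymbol\tau\otimes\boldsymbol\tau$ on $\Gamma$, where $\boldsymbol\tau$ is the unit tangent. The inequalities in~\eqref{stress} then force $\mathbf A=\boldsymbol\tau\otimes\boldsymbol\tau$ there.

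Next we take $\mathbf X=\chi(d/r)\,\psi\,\mathbf Y$, where $\mathbf Y$ is a smooth extension of $\mathbf H/(\abs{\mathbf H}^2+\eta)^{1/2}$ with $\abs{\mathbf Y}\le1$. Since $\mathbf Y$ is normal to $\Gamma$, on $\Gamma$ we have $\mathbf A:\nabla(\psi\mathbf Y)=-\psi\,\mathbf H\cdot\mathbf Y$. Therefore, \eqref{stress} gives
\[
 \int_\Gamma\psi\,\mathbf H\cdot\mathbf Y\,\d\mu_\star\le\frac{1+\eta}r\int_{\{0<d<r\}}\psi\,\d\mu_\star+\mathrm o_{r\to0}(1).
\]
We obtain~\eqref{curv} by letting $r\to0$ and then $\eta\to0$.
\end{proof}

\end{document}
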